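\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\e}{\bm{e}}
\newcommand{\y}{\bm{y}}
\newcommand{\x}{\bm{x}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Interconnected Contests with Many Players and Unequal Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Tullock contests on several battlefields in which effort spills over along player-specific networks. Dziubi\'nski, Goyal and Zhou showed that the equilibrium outcome is unique when there are two players, battlefield values are common, and the Tullock exponent $\gamma$ is at most one. We allow any number of players, any positive values and any exponent. Equilibrium always exists, and its outcome is unique on all networks if $\gamma\le 2\sqrt H/(1+H)$, where $H\ge1$ measures how far the players' values are from being proportional. When battlefields outnumber players, this condition is also necessary, for every profile of values. We also find the exact threshold for two players on two battlefields, and we determine when total efforts remain unique for $\gamma>1$.
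\end{abstract}

\section{Introduction}

\citet{DGZ} introduced a model of conflict in which the effort that a player assigns to one battlefield also helps her on others, according to a network that is specific to her. Their Theorem~1 says that, whatever the networks, a pure equilibrium exists and winning probabilities, total efforts and payoffs are unique. It assumes two players, common battlefield values, linear costs and a Tullock exponent $\gamma\le1$. The authors treat common values as a convenience, and they anticipate extensions to more players and more general costs. We ask exactly how far the theorem extends.

The answer depends on one number. Rescale each player's values so that the players agree as closely as possible, and let $H$ be the largest ratio that remains between two players' values of the same battlefield. We show that the equilibrium outcome is unique on all networks if
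\begin{equation}\label{eq:U}
\gamma\le\frac{2\sqrt H}{1+H}.
\end{equation}
This holds for any number of players, for convex costs, and among all mixed and correlated equilibria. With $H=1$ the condition reads $\gamma\le1$. With $\gamma=4/5$ values may differ by a factor of $4$, and with $\gamma=3/5$ by a factor of $9$.

We next show that the bound is the best possible for every number of players, as soon as there are three battlefields. If there are more battlefields than players, then \emph{every} profile of values that violates \eqref{eq:U} has several equilibrium outcomes on some networks. In the lottery case $\gamma=1$, an arbitrarily small departure from proportional values is therefore enough to destroy uniqueness. Two players on two battlefields are an exception: for $\gamma\le 1$, the exact condition there is $2\gamma(H-1)\le H+1$.

Finally, we turn to $\gamma>1$, where players may have to randomize. Winning probabilities then fail to be unique on some networks, whatever the values. Expected total efforts are unique on all networks precisely when there are two players with proportional values, and in that case payoffs are unique too.

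Our proof of uniqueness belongs to the tradition of \citet{Rosen}, which rests on monotonicity of a weighted vector of marginal payoffs. \citet{XZZ} use monotonicity to study multi-player conflict networks, and \citet{EQ} use it for contests with incomplete information. The case $H=1$ of our uniqueness result is close to what their methods give. The new ingredient is the exact set of weights for which the $n$-player Tullock contest is monotone, together with networks that turn a failure of monotonicity into multiple equilibria.\footnote{The passage from monotonicity to correlated equilibria follows \citet{Ui}. The existence proof combines the truncation used by \citet{DGZ} with a tie-breaking argument in the spirit of \citet{Reny}.} Player-specific values have been studied in models with budgets in place of spillovers. \citet{KR} find multiple equilibria in General Lotto games, and \citet{Ghosh} gives conditions for uniqueness and stability in lottery Blotto games. For $\gamma>1$, our positive result adapts the argument that \citet{KL} use for identical battlefields without spillovers.

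Section~\ref{sec:model} sets out the model. Section~\ref{sec:eq} contains the uniqueness theorem and its converse. Section~\ref{sec:two} treats two battlefields and Section~\ref{sec:large} treats $\gamma>1$. Proofs omitted from the text are in the Appendix.

\section{Model}\label{sec:model}

There are $n\ge2$ players and a set $B=\{1,\dots,m\}$ of $m\ge2$ battlefields. Battlefield $k$ is worth $v_i^k>0$ to player $i$. Her network $\bm\rho_i$ is a non-negative $m\times m$ matrix with zero diagonal. She chooses efforts $\e_i\in\mathbb R^B_{\ge0}$, with total $E_i=\sum_ke_i^k$, and obtains the \emph{effective efforts}
\[
\y_i=(\mathbf I+\bm\rho_i^T)\e_i .
\]
Thus row $k$ of $\mathbf I+\bm\rho_i$ lists the effects of one unit of effort at $k$. Write $\y^k=(y_1^k,\dots,y_n^k)$. Player $i$ wins battlefield $k$ with probability $p_i^k=p_i(\y^k)$, where $\gamma>0$ and
\[
p_i(\x)=\frac{x_i^\gamma}{\sum_jx_j^\gamma}\quad(\x\ne\bm0),\qquad p_i(\bm0)=\frac1n .
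\]
Her payoff is
\[
\Pi_i(\e)=W_i(\e)-C_i(\e_i),\qquad W_i(\e)=\sum_{k\in B}v_i^kp_i^k .
\]
Unless we say otherwise, costs are linear: $C_i(\e_i)=c_iE_i$ with $c_i>0$. By \emph{convex costs} we mean arbitrary continuous convex functions $C_i\ge0$ that tend to infinity with $E_i$.

The \emph{outcome} of an equilibrium consists of the winning probabilities, total efforts and payoffs, taken in expectation if players randomize. Given $\gamma$ and the values, the outcome is \emph{unique on all networks} if, for every choice of $(\bm\rho_i,c_i)_{i\le n}$, all pure and mixed Nash equilibria have the same outcome. A \emph{correlated equilibrium} is a distribution of effort profiles, with finite expected costs, under which no player $i$ gains by replacing $\e_i$ with a measurable function of $\e_i$.

\section{Equilibrium with unequal values}\label{sec:eq}

We start with a small example in which disagreement about values produces several equilibria.

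\begin{example}Two nodes, three equilibria\end{example}

Let $n=m=2$, $\gamma=c_1=c_2=1$, $\bm v_1=(1,14)$ and $\bm v_2=(14,1)$. The only links are $\rho_1^{2,1}=\rho_2^{1,2}=4$. It is then optimal for player 1 to put all her effort on battlefield 2, and for player 2 to put all of hers on battlefield 1. So $p_1^1=4E_1/(4E_1+E_2)$ and $p_1^2=E_1/(E_1+4E_2)$. With $S^k=p_1^kp_2^k$, the first-order conditions are $E_1=S^1+14S^2$ and $E_2=14S^1+S^2$, and they are sufficient by concavity. They hold at
\[
(E_1,E_2)=\left(\tfrac{260}{81},\tfrac{130}{81}\right),\quad\left(\tfrac{12}5,\tfrac{12}5\right),\quad\left(\tfrac{130}{81},\tfrac{260}{81}\right),
\]
where player 1 earns $190/81$, $6/5$ and $50/81$, respectively.\hfill$\Box$

\medskip
To measure disagreement, define
\begin{equation}\label{eq:H}
H=\min_{\bm\lambda\in\mathbb R^n_{>0}}\ \max_{i,j,k}\ \frac{\lambda_iv_i^k}{\lambda_jv_j^k}.
\end{equation}
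A \emph{cycle} consists of $L\ge2$ distinct players $i_1,\dots,i_L$ and $L$ distinct battlefields $k_1,\dots,k_L$. Its \emph{ratio} is $\bigl(\prod_{t=1}^L v_{i_t}^{k_t}/v_{i_{t+1}}^{k_t}\bigr)^{1/L}$, where $i_{L+1}=i_1$. The next lemma is the standard duality for maximum cycle means.

\begin{lemma}\label{lem:cycle}
The minimum in \eqref{eq:H} is attained and equals the largest ratio of a cycle.
\end{lemma}

\begin{proof}
Let $h$ be the largest ratio. Reversing a cycle inverts its ratio, so $h\ge1$. The $\lambda_i$ cancel around a cycle, so the maximum in \eqref{eq:H} is always at least $h$. Now draw arcs $i\to k$ of length $\log(v_i^k/h)$ and $k\to i$ of length $-\log v_i^k$, for all players $i$ and battlefields $k$. No closed walk has positive length. Let $\log\lambda_i$ be the greatest length of a walk ending at $i$. Then $\lambda_j\ge\lambda_iv_i^k/(hv_j^k)$ for all $i,j,k$.
\end{proof}

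Thus $H=1$ exactly when the players' value vectors are proportional. With two players, $H^2$ is the largest of the ratios $v_1^k/v_2^k$ divided by the smallest. For $\gamma\le1$ put
\[
s=\sqrt{1-\gamma^2},\qquad R=\frac{1+s}{1-s}.
\]
Since $2\sqrt R/(1+R)=\gamma$, condition \eqref{eq:U} says that $\gamma\le1$ and $H\le R$.

\begin{theorem}\label{th:main}
Take any number of players, any networks and any convex costs.
\begin{enumerate}[(i)]
\item A mixed equilibrium exists for every $\gamma>0$. A pure equilibrium exists if $\gamma\le1$.
\item If $\gamma\le2\sqrt H/(1+H)$, then the winning probabilities $p_i^k$, the costs $C_i(\e_i)$ and the payoffs take the same values, almost surely, in all pure, mixed and correlated equilibria. The same is true of total efforts if costs are linear, and of effective efforts if $\gamma<1$.
\end{enumerate}
\end{theorem}

The proof is in the Appendix. Its core is an inequality about a single battlefield. Let $\gamma\le1$ and $g_i=\partial p_i/\partial x_i$. At a strictly positive $\x$ we have $g_i=\gamma p_i(1-p_i)/x_i$. Put
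\[
a_i=1-2p_i,\qquad b_i=1-p_i-\gamma a_i=(1-\gamma)(1-p_i)+\gamma p_i>0 .
\]
If $\x$ moves in the direction $\dot x_i=x_iu_i$, and $\bar u=\sum_jp_ju_j$, then
\begin{equation}\label{eq:diff}
\dot p_i=\gamma p_i(u_i-\bar u),\qquad \dot g_i=-\frac{\gamma p_i}{x_i}\,(b_iu_i+\gamma a_i\bar u).
\end{equation}

\begin{lemma}\label{lem:key}
Let $\gamma\le1$ and let $w_1,\dots,w_n>0$ satisfy $w_i/w_j\le R$ for all $i,j$. Then $\sum_iw_i\dot g_i\dot x_i<0$ at every strictly positive $\x$ and for every $\dot\x\ne\bm0$.
\end{lemma}

The bound does not depend on $n$. We apply it at each battlefield $k$ with the weights $w_i=\lambda_iv_i^k$.

For the converse we need the first-order conditions, which take the same form as in \citet{DGZ}. For $\gamma<1$ call $\x\in\mathbb R^n_{\ge0}$ \emph{regular} if it is strictly positive. For $\gamma=1$ call it regular if $\x\ne\bm0$. In both cases $g_i$ is finite and continuous on the regular vectors.

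\begin{lemma}\label{lem:foc}
Let $\gamma\le1$. With convex costs, every $\y^k$ is regular in a pure equilibrium. With linear costs, put $\mu_i^k=v_i^kg_i(\y^k)/c_i$. A profile with all $\y^k$ regular is an equilibrium if and only if, for all $i$,
\begin{equation}\label{eq:foc}
(\mathbf I+\bm\rho_i)\bm\mu_i\le\bm1,\quad\text{with equality in row $k$ whenever $e_i^k>0$.}
\end{equation}
In that case
\begin{equation}\label{eq:tot}
E_i=\bm\mu_i\cdot\y_i=\frac\gamma{c_i}\sum_kv_i^kp_i^k(1-p_i^k),\qquad\Pi_i=\sum_kv_i^kp_i^k(1-\gamma+\gamma p_i^k).
\end{equation}
\end{lemma}

\begin{proof}
An extra effort $\eta$ at $k$ costs at most a constant times $\eta$, for $\eta\le1$, and lowers none of the player's winning probabilities. If $\y^k=\bm0$, it raises $p_i^k$ by $1-1/n$. If $\gamma<1$, $y_i^k=0$ and $\y^k\neq\bm 0$, it raises $p_i^k$ by an amount of order $\eta^\gamma$. This gives regularity. Payoffs are concave in own efforts, and \eqref{eq:foc} is the Kuhn--Tucker condition. Multiplying it by $\e_i$ gives \eqref{eq:tot}.
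\end{proof}

\begin{theorem}\label{th:conv}
Let $\gamma\le1$, and suppose that some cycle with fewer than $m$ battlefields has ratio greater than $R$. Then there are networks and linear costs with two pure equilibria that differ in winning probabilities, in total efforts and in payoffs.
\end{theorem}

In the construction, each player on the cycle is a heavy favourite on one battlefield and the main challenger on another. Her network has two hubs, and which hub she prefers depends on the hubs that the others use. A battlefield outside the cycle fixes the scale of everybody's effort.

\begin{proof}
Label the players and the battlefields of the cycle $1,\dots,L$, and read these indices modulo $L$. Then $L<m$ and $\prod_{i\le L}v_i^i/v_i^{i-1}>R^L$. Fix $\bm z\in\mathbb R^n_{>0}$ with $p_1(\bm z)\ne1/2$, and set $c_i=v_i^mg_i(\bm z)$.

The \emph{favourite} $f$ at battlefield $k<m$ is player $k$ if $k\le L$, and player 1 otherwise. Suppose that effective efforts at $k$ are obtained from $\x\in\mathbb R^n_{>0}$ by multiplying $x_f$ by $\varepsilon^{-1/\gamma}$. Then player $j\ne f$ wins with probability
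\[
\frac{\varepsilon x_j^\gamma}{x_f^\gamma+\varepsilon\sum_{l\ne f}x_l^\gamma}.
\]
So all winning probabilities are smooth in $(\x,\varepsilon)$ through $\varepsilon=0$. The derivative of player $i$'s probability in $x_i$ is $\varepsilon G_i^k(\x)+O(\varepsilon^2)$, where
\[
G_j^k(\x)=\frac{\gamma x_j^{\gamma-1}}{x_f^\gamma}\quad(j\ne f),\qquad G_f^k(\x)=\frac{\gamma\sum_{j\ne f}x_j^\gamma}{x_f^{\gamma+1}} .
\]

\emph{Step 1: two configurations.} We find positive vectors $\x^k,\hat\x^k$, for $k<m$, such that
\begin{equation}\label{eq:Delta}
\sum_{k<m}v_i^k\bigl(G_i^k(\hat\x^k)-G_i^k(\x^k)\bigr)(\hat x_i^k-x_i^k)>0\qquad\text{for all }i\le L .
\end{equation}
For $\xi>(1+\gamma)/\gamma$ let
\[
r(\xi)=\frac{\xi((1-\gamma)\xi+\gamma)}{\gamma\xi-1-\gamma}.
\]
If $\gamma=1$, then $r(\xi)\to1=R$ as $\xi\to\infty$. If $\gamma<1$, then $r$ attains the value $R$, because
\[
(1-s)\,\xi((1-\gamma)\xi+\gamma)-(1+s)(\gamma\xi-1-\gamma)=\Bigl(\xi\sqrt{(1-s)(1-\gamma)}-\sqrt{(1+s)(1+\gamma)}\Bigr)^2
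\]
vanishes at some $\xi>0$, and there $\gamma\xi-1-\gamma>0$. So we can fix $\xi$ with $\prod_{i\le L}v_i^i/v_i^{i-1}>r(\xi)^L$, and then $\theta_1,\dots,\theta_L>0$ with
\begin{equation}\label{eq:theta}
v_i^i\theta_i>r(\xi)\,v_i^{i-1}\theta_{i-1}\qquad\text{for all }i\le L .
\end{equation}

For $L<k<m$ let $\x^k=\hat\x^k=\bm1$. For $k\le L$, let $\hat\x^k$ be $z_{k+1}$ times the vector with $\theta_k^{-1/\gamma}$ in coordinate $k$, with $1$ in coordinate $k+1$, and with $\eta$ elsewhere. Obtain $\x^k$ from it by multiplying coordinate $k$ by $1+\tau$ and coordinate $k+1$ by $1+\xi\tau$. Only $k=i$ and $k=i-1$ contribute to \eqref{eq:Delta}. These two terms are continuous at $\eta=0$, and there their sum is
\[
\gamma\tau^2\Bigl[v_i^i\theta_i(\gamma\xi-1-\gamma)-v_i^{i-1}\theta_{i-1}\,\xi((1-\gamma)\xi+\gamma)\Bigr]+O(\tau^3).
\]
The bracket is positive by \eqref{eq:theta}. We fix a small $\tau>0$, and then a small $\eta>0$, so that \eqref{eq:Delta} holds.

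\emph{Step 2: the networks.} Let $\bm A_i\in\mathbb R^B$ have entry $1$ at $m$ and entry $x_i^k/z_i$ at $k<m$, the latter multiplied by $\varepsilon^{-1/\gamma}$ if $i$ is the favourite at $k$. Define $\hat{\bm A}_i$ in the same way from the $\hat\x^k$, but with entry $1+\varepsilon\beta_i$ at $m$. For $i>L$ set $\beta_i=0$, so that $\hat{\bm A}_i=\bm A_i$. The other $\beta_i$ are chosen below, independently of $\varepsilon$.

Let row $m$ of $\mathbf I+\bm\rho_i$ be $\bm A_i$. For $i\le L$, let row $i-1$ be $\hat{\bm A}_i$. Its diagonal entry is $\hat x_i^{i-1}/z_i=1$, as required. There are no other links.

Consider the profile in which every $i$ uses only the row $\bm A_i$, with effort $t_i$. The equations $\bm A_i\cdot\bm\mu_i=1$ are smooth in $(\bm t,\varepsilon)$. At $\varepsilon=0$ they read $v_i^mg_i(\bm t)=c_i$. They are then solved by $\bm z$, and the Jacobian is non-singular by Lemma~\ref{lem:key} with equal weights. The implicit function theorem gives a solution $\bm t=\bm z+O(\varepsilon)$, smooth in $\varepsilon$. In the same way we obtain a second profile, in which every $i$ uses only $\hat{\bm A}_i$, with $\hat{\bm A}_i\cdot\bm\mu_i=1$.

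We check the remaining rows of \eqref{eq:foc}. Rows without links satisfy it for small $\varepsilon$, because $\mu_i^k=O(\varepsilon)$ for $k<m$. For $i\le L$, at the first profile,
\[
(\hat{\bm A}_i-\bm A_i)\cdot\bm\mu_i=\varepsilon\Bigl[\beta_i+\frac1{c_iz_i}\sum_{k<m}v_i^kG_i^k(\x^k)(\hat x_i^k-x_i^k)\Bigr]+O(\varepsilon^2).
\]
At the second profile the same formula holds with $G_i^k(\hat\x^k)$ in place of $G_i^k(\x^k)$. By \eqref{eq:Delta} there is a non-empty open interval of $\beta_i$ on which the first bracket is negative and the second is positive. For such $\beta_i$ and small $\varepsilon>0$, both profiles are equilibria.

\emph{Step 3: the outcomes differ.} As $\varepsilon\to0$, the ratio of player 2's two probabilities of winning battlefield 1 tends to $((1+\xi\tau)/(1+\tau))^\gamma\ne1$.

To compare efforts and payoffs we vary $\beta_1$, which does not affect the first equilibrium. In the second, write $y_i^m=z_i(1+\varepsilon u_i)+O(\varepsilon^2)$, and evaluate $p_i,a_i,b_i$ at $\bm z$. By \eqref{eq:diff}, the terms of order $\varepsilon$ in $\hat{\bm A}_i\cdot\bm\mu_i=1$ form the non-singular system
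\[
b_iu_i+\gamma a_i\bar u=(1-p_i)(\beta_i+K_i),\qquad i=1,\dots,n,
\]
where the $K_i$ do not depend on $\bm\beta$. Let $\bm u'$ be the derivative of its solution in $\beta_1$, and suppose that $u_1'=\bar u'$. Since $b_i+\gamma a_i=1-p_i$, the first equation gives $u_1'=\bar u'=1$. The others then give $u_j'=-\gamma a_j/b_j<1$, which contradicts $\bar u'=1$.

So, by \eqref{eq:diff}, the coefficient of $\varepsilon$ in $p_1^m$ is a non-constant affine function of $\beta_1$. For $k<m$, the coefficient of $\varepsilon$ in $p_1^k$ does not depend on $\bm\beta$. The functions $p(1-p)$ and $p(1-\gamma+\gamma p)$ have non-zero derivatives at $p_1(\bm z)$. By \eqref{eq:tot}, for all but at most two values of $\beta_1$, both $E_1$ and $\Pi_1$ differ between the two equilibria at order $\varepsilon$.
\end{proof}

Together with Theorem~\ref{th:large}(i) below, which covers $\gamma>1$, these results give the exact range of uniqueness.

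\begin{corollary}\label{cor}
Let $\gamma>0$.
\begin{enumerate}[(i)]
\item If $m>n$, then for every profile of values the outcome is unique on all networks if and only if $\gamma\le2\sqrt H/(1+H)$.
\item For all $n\ge2$, $m\ge3$ and $h\ge1$, the outcome is unique on all networks for all values with $H\le h$ if and only if $\gamma\le2\sqrt h/(1+h)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{th:main}, and necessity for $\gamma>1$ is Theorem~\ref{th:large}(i). Let $\gamma\le1$. In (i), every cycle has at most $n<m$ battlefields, so Lemma~\ref{lem:cycle} and Theorem~\ref{th:conv} apply. In (ii), take $v_1^1=v_2^2=h$ and all other values equal to 1. Then $H=h$, and a cycle with two battlefields has ratio $h$.
\end{proof}

\section{Two battlefields}\label{sec:two}

For two players, Corollary~\ref{cor} leaves out only $m=2$. No battlefield is then available to fix the scale of efforts, and the threshold changes.

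\begin{theorem}\label{th:two}
Let $n=m=2$ and $\gamma\le1$. All pure equilibria have the same outcome, for every choice of networks and linear costs, if and only if $2\gamma(H-1)\le H+1$.
\end{theorem}

So values are unrestricted when $\gamma\le1/2$, and the condition is $H\le3$ when $\gamma=1$. In particular, the assumption in Theorem~\ref{th:conv} that the cycle omits a battlefield cannot be dropped.

\section{Exponents above one}\label{sec:large}

For $\gamma>1$ payoffs are not concave, but Theorem~\ref{th:main}(i) still provides a mixed equilibrium.

\begin{theorem}\label{th:large}
Let $\gamma>1$ and fix any values.
\begin{enumerate}[(i)]
\item For some networks and linear costs there is a continuum of equilibria with different expected winning probabilities.
\item Expected total efforts are the same in all equilibria, for every choice of networks and linear costs, if and only if $n=2$ and $H=1$. In that case expected payoffs are also the same in all equilibria.
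\end{enumerate}
\end{theorem}

The reason for (i) is simple. A strong player who supplies every battlefield from one hub cares only about the overall resistance that she meets. A weak rival who earns nothing is indifferent about where to offer that resistance.

\section{Concluding Remarks}

Uniqueness in interconnected contests is governed by a trade-off between the decisiveness of battles and the disagreement about their values. With three or more battlefields, the worst case of this trade-off does not depend on the number of players.

Two questions remain. First, suppose that $n\ge3$, $m\le n$, $\gamma\le1$, $H>R$, and every cycle with ratio above $R$ uses all the battlefields. We have not determined which such values give uniqueness on all networks. Second, our examples for $\gamma>1$ differ in probabilities and efforts but not in payoffs. They leave open whether payoffs alone are unique in that range when $n\ge3$ or $H>1$.

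\appendix
\section{Appendix}

\subsection{The weighted inequality}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By \eqref{eq:diff}, we must show that $Q(\bm u)=\sum_iw_ip_iu_i(b_iu_i+\gamma a_i\bar u)$ is positive definite. Put
\[
\nu_i=p_i/b_i,\qquad \zeta_i=u_i\sqrt{w_ip_ib_i},\qquad\phi_i=\sqrt{\nu_i/w_i},\qquad\psi_i=\gamma a_i\sqrt{\nu_iw_i}.
\]
Then $Q=|\bm\zeta|^2+(\bm\phi\cdot\bm\zeta)(\bm\psi\cdot\bm\zeta)$. The least eigenvalue of the symmetric part of $\bm\phi\bm\psi^T$ is $(\bm\phi\cdot\bm\psi-|\bm\phi||\bm\psi|)/2$. It therefore suffices to show that $|\bm\phi||\bm\psi|<2+\bm\phi\cdot\bm\psi$.

Let $d_i=2b_i+\gamma a_i=1+(1-\gamma)a_i>0$. Since $\sum_i\nu_ib_i=1$, the required inequality is $XY<D^2$, where
\[
X=\sum_i\frac{\nu_i}{w_i},\qquad Y=\gamma^2\sum_i\nu_ia_i^2w_i,\qquad D=\sum_i\nu_id_i .
\]
Rescale the weights so that they lie in $[1/(1+s),1/(1-s)]$. On this interval $1/w+\gamma^2w\le2$.

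Let $T=\{i:p_i\le1/2\}$, which is not empty, and let $X_T,Y_T,D_T$ be the sums restricted to $T$. For $i\in T$ we have $0\le a_i<1$, so $1/w_i+\gamma^2a_i^2w_i<2\le2d_i$. Hence $X_T+Y_T<2D_T$, and so $X_TY_T<D_T^2$. This finishes the proof if $T$ contains every player.

Otherwise exactly one player, say player 1, has $p_1>1/2$. Put $\alpha=-a_1\in(0,1)$. For $j\in T$ we have $p_j\le1-p_1$, so $\alpha\le a_j<1$. From $d_1+\gamma\alpha=2b_1$ and $d_1-\gamma\alpha=2(1-p_1)$ we get
\[
\nu_1(d_1^2-\gamma^2\alpha^2)=4p_1(1-p_1)=\sum_{j\in T}4p_1\nu_jb_j .
\]
Therefore
\begin{equation}\label{eq:split}
D^2-XY=D_T^2-X_TY_T+\nu_1\sum_{j\in T}\nu_j\left[4p_1b_j+2d_1d_j-\gamma^2\Bigl(a_j^2\frac{w_j}{w_1}+\alpha^2\frac{w_1}{w_j}\Bigr)\right].
\end{equation}
The subtracted term in the bracket is at most $\gamma^2a_j^2(R+1/R)\le a_j(4-2\gamma^2)$. With $\delta=1-\gamma$, the other two terms sum to $\ell(a_j)$, where
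\[
\ell(a)=(1+\alpha)(1-a+2\delta a)+2(1-\delta\alpha)(1+\delta a).
\]
This function is affine, $\ell(0)>0$, and
\[
\ell(1)=2+4\delta-2\delta^2\alpha\ge2+4\delta-2\delta^2=4-2\gamma^2 .
\]
So $\ell(a_j)\ge a_j(4-2\gamma^2)$. Every bracket in \eqref{eq:split} is thus non-negative, and $D^2>XY$.
\end{proof}

\begin{lemma}\label{lem:mono}
Under the assumptions of Lemma~\ref{lem:key}, any regular $\x,\x'$ satisfy
\[
\sum_iw_i\bigl(g_i(\x)-g_i(\x')\bigr)(x_i'-x_i)\ge0 .
\]
Equality implies that $\x=\x'$, or that $\x$ and $\x'$ have the same single positive coordinate.
\end{lemma}

\begin{proof}
Let $J$ be the union of the two supports. If $|J|=1$, every term is zero. Suppose that $|J|\ge2$ and $\x\ne\x'$. On the open segment between $\x$ and $\x'$, all coordinates in $J$ are positive. By Lemma~\ref{lem:key} for the players in $J$, the function $t\mapsto\sum_iw_ig_i(\x+t(\x'-\x))(x_i'-x_i)$ has a negative derivative on $(0,1)$. It is continuous on $[0,1]$, so the inequality is strict.
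\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
The argument also covers $m=1$. Choose $M>1$ so that, for each player, every effort vector outside $[0,M]^B$ is strictly dominated by $\bm1$. For $\delta\in(0,1)$, the game restricted to $[\delta,M]^B$ has continuous payoffs on compact strategy sets, so it has a mixed equilibrium $\sigma^\delta$. If $\gamma\le1$, payoffs are also concave in own efforts, so $\sigma^\delta$ can be taken pure \citep{Glicksberg}.

Along a sequence $\delta\to0$, each $\sigma_i^\delta$ converges weakly to some $\sigma_i$, and each expected winning probability converges to some $P_i^k$. If the $\sigma^\delta$ are pure, so is $\sigma$. Payoffs converge to $\pi_i=\sum_kv_i^kP_i^k-\Ex_\sigma C_i$.

If $\e_i$ is strictly positive, then $\Pi_i(\e_i,\cdot)$ is continuous, and so $\pi_i\ge\Pi_i(\e_i,\sigma_{-i})$. Let $\bar p_i$ agree with $p_i$ except that $\bar p_i(\bm0)=1$. Applying the last inequality to $\e_i+\eta\bm1$ and letting $\eta\downarrow0$ gives, for every $\e_i\ge\bm0$,
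\begin{equation}\label{eq:secure}
\pi_i\ge\sum_kv_i^k\,\Ex_{\sigma_{-i}}\bar p_i(\y^k)-C_i(\e_i)\ge\Pi_i(\e_i,\sigma_{-i}).
\end{equation}
Integrating the first inequality against $\sigma_i$ yields $\sum_kv_i^kP_i^k\ge\sum_kv_i^k\Ex_\sigma\bar p_i(\y^k)$. On the other hand, $\bar p_i$ is bounded and upper semicontinuous, so $P_i^k\le\Ex_\sigma\bar p_i(\y^k)$ for each $k$. Hence equality holds for all $i$ and $k$.

Summing over $i$ gives $1=1+(n-1)\,\sigma(\y^k=\bm0)$. Thus $\y^k\ne\bm0$ almost surely, and $\pi_i=\Pi_i(\sigma)$. By \eqref{eq:secure}, $\sigma$ is an equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $\hat\e$ be a pure equilibrium. Its vectors $\hat\y^k$ are regular by Lemma~\ref{lem:foc}. A small step from $\hat\e_i$ towards any $\e_i$ is unprofitable, so convexity of $C_i$ gives
\begin{equation}\label{eq:vi1}
\sum_kv_i^kg_i(\hat\y^k)(y_i^k-\hat y_i^k)\le C_i(\e_i)-C_i(\hat\e_i).
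\end{equation}

Now let $\e$ be drawn from any correlated equilibrium. This includes mixed equilibria, whose supports are bounded by the dominance argument above. Consider the deviation $\e_i\mapsto\e_i+t(\hat\e_i-\e_i)$, for $t\in(0,1]$. The function $p_i$ is concave in $x_i\ge0$, even when all other coordinates are zero. So the change in $p_i^k$, divided by $t$, is at least $-1$ and increases as $t\downarrow0$. Let $\Lambda_i\in(-\infty,\infty]$ be the resulting limit of the change in $W_i$ divided by $t$. Monotone convergence and convexity of $C_i$ give
\begin{equation}\label{eq:vi2}
\Ex\Lambda_i\le C_i(\hat\e_i)-\Ex C_i(\e_i).
\end{equation}
If some $\y^k$ is not regular, there is a player with $y_i^k=0<\hat y_i^k$ for whom $\Lambda_i=\infty$. Hence, almost surely, all $\y^k$ are regular and $\Lambda_i=\sum_kv_i^kg_i(\y^k)(\hat y_i^k-y_i^k)$.

Take $\bm\lambda$ attaining \eqref{eq:H}. Add \eqref{eq:vi2} to the expectation of \eqref{eq:vi1}, multiply by $\lambda_i$ and sum over $i$:
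\[
\Ex\sum_k\sum_i\lambda_iv_i^k\bigl(g_i(\y^k)-g_i(\hat\y^k)\bigr)(\hat y_i^k-y_i^k)\le0 .
\]
Since $H\le R$, Lemma~\ref{lem:mono} applies to each inner sum. So, almost surely, at each $k$ either $\y^k=\hat\y^k$ or the same single player is active in both. Regularity excludes the second case when $\gamma<1$. In both cases the winning probabilities agree.

A player who is alone at a battlefield has $g_i=0$ there. So $\Lambda_i$ and the left side of \eqref{eq:vi1} vanish almost surely. Then \eqref{eq:vi1} gives $C_i(\e_i)\ge C_i(\hat\e_i)$ almost surely, and \eqref{eq:vi2} forces equality. The claims about payoffs and total efforts follow.
\end{proof}

\subsection{Two battlefields}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Superscripts on $v,e,y,p,S,z,\mu,\nu$ denote battlefields. For $t>0$ let $\y_i(t)$ be the effective efforts that maximize
\[
v_i^1\log y_i^1+tv_i^2\log y_i^2-c_iE_i .
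\]
They are unique by strict concavity. They are characterized by \eqref{eq:foc} with $\bm\mu_i$ replaced by $\bm\nu_i=(v_i^1/y_i^1,\,tv_i^2/y_i^2)/c_i$, and they cost $v_i^1+tv_i^2$. Let $S^k(t)=p_1^kp_2^k$ at $(\y_1(t),\y_2(t))$, and put
\[
\Psi(t)=\frac{S^2(t)}{t\,S^1(t)} .
\]
By Lemma~\ref{lem:foc}, the equilibria in which all effective efforts are positive are given exactly by $\y_i=\gamma S^1(t)\y_i(t)$ with $\Psi(t)=1$.

\emph{The slope of $\Psi$.} Use dots for derivatives in $\log t$, and let $\omega_i=tv_i^2/(v_i^1+tv_i^2)$. Suppose that $\mathbf I+\bm\rho_i$ is non-singular. The optimal efforts are then unique and continuous in $t$. Where both are positive, $\bm\nu_i=(\mathbf I+\bm\rho_i)^{-1}\bm1$, so $y_i^1$ is constant and $y_i^2$ is proportional to $t$. The efforts given by this formula are affine in $t$, so this case occupies an interval, possibly empty. On each of the at most two remaining intervals, $\y_i(t)$ stays on one ray and is proportional to $v_i^1+tv_i^2$. If the matrix is singular, that is true for all $t$.

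Thus, apart from finitely many points, the derivative of $(\log y_i^1,\log y_i^2)$ is $(0,1)$ or $(\omega_i,\omega_i)$. With $z^k=\log(y_1^k/y_2^k)$, it follows that $|\dot z^1|+|\dot z^2|$ equals $0$, $1$ or $2|\omega_1-\omega_2|$. The odds $\omega_i/(1-\omega_i)$ of the two players differ by the factor $H^2$. So $|\omega_1-\omega_2|\le(H-1)/(H+1)$, with equality at the point $t_0$ where the product of the odds is 1. Finally,
\begin{equation}\label{eq:Psi}
\dot\Psi/\Psi=-1+\gamma\bigl[(1-2p_1^2)\dot z^2-(1-2p_1^1)\dot z^1\bigr].
\end{equation}

\emph{Sufficiency.} Let $2\gamma(H-1)\le H+1$. Since $|1-2p_1^k|<1$, \eqref{eq:Psi} shows that $\Psi$ is strictly decreasing. By \eqref{eq:tot}, all equilibria with positive effective efforts then have the same outcome. This settles $\gamma<1$.

Let $\gamma=1$, and suppose that in some equilibrium $\hat\y$ battlefield 2 is uncontested, say $\hat y_2^2=0<\hat y_1^2$. By \eqref{eq:tot}, $S=\hat p_1^1\hat p_2^1>0$. Let $\kappa_i=1/\max(1,\rho_i^{2,1})$ be the least effort that gives player $i$ one effective unit at battlefield 1. By \eqref{eq:foc}, $\hat\mu_i^1\le\kappa_i$. By \eqref{eq:tot}, $\hat\mu_i^1\hat y_i^1=\hat E_i\ge\kappa_i\hat y_i^1$. Hence
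\[
\hat\mu_i^1=\kappa_i,\qquad\hat E_i=\kappa_i\hat y_i^1,\qquad\hat y_i^1=\frac{Sv_i^1}{c_i\kappa_i},\qquad\hat\mu_1^2=0,\qquad\hat\mu_2^2=\frac{v_2^2}{c_2\hat y_1^2}.
\]
This determines the probabilities at battlefield 1. Since $\hat\mu_2^2>0$, \eqref{eq:foc} shows that the rows of player 2 that attain $\kappa_2$ have no effect at battlefield 2. In any equilibrium with battlefield 2 uncontested, $E_2=\kappa_2y_2^1$, so she uses only those rows and is the absent player. All these equilibria therefore have the same outcome.

Both $\bm\nu_i$ and $\hat{\bm\mu}_i$ satisfy the inequalities in \eqref{eq:foc}, so
\[
(\bm\nu_i-\hat{\bm\mu}_i)\cdot\y_i(t)\ge0\ge(\bm\nu_i-\hat{\bm\mu}_i)\cdot\hat\y_i,\qquad\nu_i^1\le\kappa_i .
\]
For $i=2$ this gives $\nu_2^2\ge\hat\mu_2^2$, that is, $y_2^2(t)\le t\hat y_1^2$. For $i=1$ it gives
\[
\frac{y_1^2(t)}{y_1^1(t)}\ge\frac{\kappa_1-\nu_1^1}{\nu_1^2}\ge\frac{\hat y_1^2}{\hat y_1^1}.
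\]
Moreover, $v_i^1\le c_i\kappa_iy_i^1(t)\le v_i^1+tv_i^2$. It follows that $S^1(t)\to S$ as $t\to0$, and that
\[
S^2(t)\le\frac{y_2^2(t)}{y_1^2(t)}\le\frac{t\hat y_1^1}{y_1^1(t)}\le tS .
\]
So $\Psi(0+)\le1$, and hence $\Psi<1$ everywhere. Symmetrically, an equilibrium with battlefield 1 uncontested forces $\Psi>1$ everywhere. The three kinds of equilibrium thus exclude one another.

\emph{Necessity.} Let $2\gamma(H-1)>H+1$. Choose $p_1^1$ and $p_1^2$ near opposite ends of $(0,1)$ so that $S^2/S^1=t_0$ and $2\gamma(p_1^1-p_1^2)(\omega_1-\omega_2)>1$ at $t_0$. Choose positive $\y_1,\y_2$ with these probabilities. Make both rows of $\mathbf I+\bm\rho_i$ proportional to $\y_i$, and choose $c_i$ so that \eqref{eq:foc} binds in the larger row. Then $\y$ arises in equilibrium, so $\Psi(t_0)=1$, and $\dot\Psi(t_0)>0$ by \eqref{eq:Psi}.

Each $\y_i(t)$ is proportional to $v_i^1+tv_i^2$, so the $S^k(t)$ are bounded away from zero. Hence $\Psi(0+)=\infty$ and $\Psi(\infty)=0$, and $\Psi=1$ has at least three solutions. They have different values of $S^2/S^1$, and so different winning probabilities.
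\end{proof}

\subsection{Exponents above one}

We need a single-battle equilibrium in which the weak player earns nothing. Such equilibria are well known, see e.g.\ \citet{AD}. We include a short proof that covers all $\gamma>1$.

\begin{lemma}\label{lem:zero}
Let $\gamma>1$. Consider two players, one prize of value 1, and marginal costs $\kappa$ and $1$. For small $\kappa>0$ there is an equilibrium $(F,G)$ in which $F$ has no atom at $0$, $G$ is not concentrated at $0$, and player 2 earns $0$.
\end{lemma}

\begin{proof}
Take an equilibrium from Theorem~\ref{th:main}(i). Player 2 never bids above 1. For small $\kappa$, the bid $\kappa^{-1/2}$ therefore earns player 1 more than $\max(1/2,1/\gamma)$. So $F$ has no atom at 0, player 2's payoff is continuous in her bid, and the least point $y$ in the support of $G$ is a best response.

Suppose that $y>0$. For $F$-almost every $x$, $p_1(x,y)$ is at least player 1's equilibrium payoff, and so exceeds $1/\gamma$. Player 2's first-order condition is $y=\gamma\int p_1p_2\,dF$. Her payoff is then $\int p_2(1-\gamma p_1)\,dF<0$, which is impossible. So $y=0$ and she earns 0. Finally, player 1 has no best response to a sure bid of 0.
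\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
\emph{Multiplicity.} Take $\kappa,F,G$ from Lemma~\ref{lem:zero}. Let $V=\sum_kv_1^k$, and let $l$ minimize $v_2^l$. Let row $l$ of $\mathbf I+\bm\rho_1$ be $\bm v_2/v_2^l$, with no other links in any network. Set
\[
c_1=\frac{\kappa V}{2v_2^l},\qquad c_j=\max_k\frac{v_j^k}{v_2^k}\quad(j\ge2).
\]
Take any $\bm q\in(0,1)^B$ with $\sum_kq^kv_1^k=V/2$. Player 1 exerts $v_2^lX$ at $l$, where $X\sim F$. At each $k$, player 2 exerts $v_2^kY$ with probability $q^k$, where $Y\sim G$, and exerts 0 otherwise. All other players exert nothing.

Every entry of row $l$ is at least 1, so player 1 loses nothing by using only that row. Effort $v_2^lx$ with $x>0$ earns her
\[
\frac V2\Bigl(1+\int p_1(x,y)\,dG(y)-\kappa x\Bigr),
\]
and $x=0$ earns at most the value of this expression at 0. So $F$ is optimal for her.

The payoff of player $j\ge2$ is a sum over battlefields. Effort $v_2^ky$ at $k$ wins with probability at most $\int p_2(x,y)\,dF(x)\le y$, so it earns at most $(v_j^k-c_jv_2^k)y\le0$. The prescribed strategies earn exactly 0. We therefore have an equilibrium for every such $\bm q$.

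Player 2 wins battlefield $k$ with a probability that is a fixed positive multiple of $q^k$. This proves (i). Her expected total effort is $\Ex Y\sum_kq^kv_2^k$, which varies with $\bm q$ unless $\bm v_2$ is proportional to $\bm v_1$. If $n\ge3$, player 3 can take over player 2's role at a battlefield where $c_3=v_3^k/v_2^k$. The same verification applies, and total efforts change. This proves necessity in (ii).

\emph{Uniqueness for $n=2$ and $H=1$.} Rescale one player's payoff so that values are common. Adding the rival's cost to each payoff makes the game constant-sum and preserves best responses. Hence equilibrium strategies are interchangeable, and $\Ex[W_1-c_1E_1+c_2E_2]$ is the same in all equilibria.

In equilibrium, no player gains by multiplying her random effort vector by $t>0$. The derivative of $p_i^k$ in $\log t$ is $\gamma p_1^kp_2^k$ if $\y^k\ne\bm0$, and 0 otherwise. It is bounded, and at $t=1$ it is the same for both players. Differentiating under the expectation therefore gives $c_1\Ex E_1=c_2\Ex E_2$.

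By interchangeability, this identity holds for any equilibrium strategy of player 1 paired with any equilibrium strategy of player 2. So expected total efforts are unique. It follows that $\Ex W_1$, $\Ex W_2$ and both payoffs are unique.
\end{proof}

\end{document}
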